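# Wildness of arboreal Galois representations without an open image hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lukina proved that an arboreal Galois representation with image of finite index in the automorphism group of the tree defines a wild Cantor action. We prove wildness over number fields with no hypothesis on the image. If a rational map is not postcritically finite, the action is wild for every base point, and the Galois group satisfies no group law. Power, Chebyshev and Lattès maps always give stable actions. Every other postcritically finite map gives a wild action for the generic base point and for a set of base points of density one. For $x^q+c$ with $q$ a prime power, and hence for all quadratic polynomials, we decide stability for every base point.

## 1. Introduction

Let $K$ be a field of characteristic $0$ and let $f\in K(x)$ have degree $d\ge2$. Let $P=\bigcup_{n\ge1}f^n(\mathrm{Crit}\,f)$ be the postcritical set. The map is *postcritically finite* (PCF) if $P$ is finite. We call $f$ *special* if it is conjugate over $\overline K$ to $x^{\pm d}$, to plus or minus a Chebyshev polynomial, or to a Lattès map. Special maps are PCF.

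A *base point* always means a point $\alpha\in\mathbb P^1(K)\setminus P$. Its iterated preimages form a $d$-ary rooted tree $T$ with boundary $\partial T$. Let $G\le\operatorname{Aut}(T)$ be the image of $\operatorname{Gal}(\overline K/K)$. For a vertex $\beta$, let $T_\beta$ be the subtree rooted at $\beta$, and let $K_\infty(\beta)$ be the field generated over $K$ by its vertices. Put
$$G_\beta=\operatorname{Gal}(K_\infty(\beta)/K(\beta)).$$
This is the group induced on $T_\beta$ by the stabilizer of $\beta$ in $G$.

**Definition.** A closed subgroup $H\le \operatorname{Aut}(T)$ is *stable* if there is an $m$ with the following property. Whenever $\beta$ has level at least $m$, $w\in T_\beta$, and $h\in H$ is the identity on $T_w$, then $h$ is the identity on $T_\beta$. Otherwise $H$ is *wild*.

For level-transitive groups this is the definition in [L1]. Indeed, along a path $(v_n)$, the kernel of the map $\mathcal D^m\to\mathcal D^n$ of discriminant groups consists of the restrictions to $T_{v_m}$ of the elements that are the identity on $T_{v_n}$. We do not assume transitivity.

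We call $H$ *micro-supported* if, for every vertex $w$, some non-trivial element of $H$ is supported in $T_w$, that is, fixes every end outside $\partial T_w$. A level-transitive micro-supported group is called weakly branch. Micro-supported groups are wild: an element supported below one child of $\beta$ is the identity below the others.

### Previous results

The main wildness theorem of [L1] says that $G$ is wild if $f$ is a polynomial, $G$ is level-transitive, and $[\operatorname{Aut}(T):G]<\infty$. That paper also proves stability for $(x+p)^d-p$, a conjugate of $x^d$, over certain $p$-adic fields.

The best later results that I know are in [L2]. For a *transcendental* base point, Lukina classifies quadratic polynomials and proves that Chebyshev polynomials are stable. She leaves the classification in degree $d\geq3$ open. She also proves wildness for groups containing an infinite iterated wreath product.

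For algebraic base points, these results apply only once $G$ is known to be large. Largeness is known for particular families, or under conditions on the base point such as the criterion of Benedetto, Ghioca, Juul and Tucker [BGJT]. It is open in general, even for quadratic polynomials.

The general unconditional results on the structure of $G$ over number fields concern commutativity. Ferraguti, Ostafe and Zannier [FOZ] proved that $G$ is non-abelian if $f$ is not PCF. Ferraguti–Pagano [FP] and Ji–Song–Xie [JSX] recently proved the Andrews–Petsche conjecture, which classifies the abelian cases.

### New results

**Theorem A.** *Let $K$ be a number field, let $f\in K(x)$ be not PCF, and let $\alpha$ be any base point. Then every vertex of $T$ has a descendant $\beta$ such that $G_\beta$ is micro-supported. Consequently $G$ is wild and satisfies no non-trivial group law. In particular, $G$ is not virtually solvable.*

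*If $G$ has finitely many orbits on $\partial T$, then $G_\beta$ is micro-supported for all but finitely many $\beta$.*

For PCF maps over number fields, $G$ has infinite index in $\operatorname{Aut}(T)$ [Jo, Theorem 3.1]. So over number fields Theorem A contains the wildness theorem of [L1]. It also strengthens "non-abelian" in [FOZ] to "satisfies no law".

For $K\subset\mathbb C$ and $t$ an indeterminate, let $G^{\rm ar}$ and $G^{\rm geo}$ be the groups attached to the base point $t$ over $K(t)$ and over $\mathbb C(t)$. These are the arithmetic and geometric iterated monodromy groups, and $G^{\rm geo}$ is normal in $G^{\rm ar}$.

**Theorem B.**

1. *If $f$ is special, then $G$ is stable, for every field $K$ of characteristic $0$ and every base point.*
2. *In every degree, each of $G^{\rm geo}$ and $G^{\rm ar}$ is stable if and only if $f$ is special.*
3. *If $K$ is a number field and $f$ is PCF and not special, then $G$ is wild for a set of $\alpha\in\mathbb P^1(K)$ of density one with respect to the Weil height.*

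**Theorem C.** *Let $K$ be a number field, $q$ a prime power, $f=x^q+c\in K[x]$, and $\alpha$ any base point. Then $G$ is stable if and only if $c=0$ or $(q,c)=(2,-2)$.*

*If $f$ is PCF and is not one of these exceptions, then every vertex has a descendant $\beta$ such that $G_\beta$ contains the whole of $G^{\rm geo}$, under a suitable identification of the trees.*

Thus a quadratic polynomial over a number field, with any base point, gives a stable action exactly when it is conjugate to $x^2$ or $x^2-2$.

One case over number fields remains undecided: a density-zero set of base points for those non-special PCF maps that Theorem C does not cover.

### Elementary facts

We use the following throughout.

* $G$ is wild if and only if there are vertices $\beta$ of arbitrarily large level having a descendant $w$ with $K_\infty(w)\ne K_\infty(\beta)$.
* A group with a wild subgroup is wild. If some $G_\beta$ is wild, so is $G$. Extending $K$ replaces $G$ by a subgroup.
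* Since $\alpha\notin P$, the place $t=\alpha$ is unramified in the generic tower. Reduction at a place above it identifies the two trees and identifies $G$ with a decomposition subgroup of $G^{\rm ar}$.
* A map is injective on its periodic points, so every vertex has a non-periodic child. If $\alpha$ is not periodic, the vertices of $T$ are pairwise distinct non-periodic points.

## 2. Maps that are not postcritically finite

In this section $f$ is not PCF. Either $K$ is a number field, or $K=\mathbb C(t)$, $f\in\mathbb C(x)$ and $\alpha=t$. We prove Theorem A in both cases. The arithmetic input is the following.

**(R)** *For each vertex $w$, infinitely many places of $K(w)$ ramify in $K_\infty(w)$.*

For number fields this is a theorem of Bridy et al. [B+, Theorem 5]. It applies to any non-PCF map and any point with infinite backward orbit. For $K=\mathbb C(t)$ we have $K(w)=\mathbb C(w)$, and all the places $w=z$ with $z\in P$ ramify.

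Inertia elements are a standard tool here; see for example [Kö]. We show that their supports are uniformly small.

**Lemma 2.1.** *Suppose $\alpha$ is not periodic, and let $w$ be a vertex of level $N$. There is $g\in G$ that fixes level $N$, acts non-trivially on $T_w$, and acts non-trivially on $T_u$ for at most $2d-1$ vertices $u$ of level $N$.*

*Proof.* By (R), we can choose a non-archimedean place of $\overline K$ such that:

* it is ramified in $K_\infty(w)/K(w)$;
* $f$ has good and separable reduction $\bar f$;
* the vertices of level at most $N$ have distinct reductions.

Its inertia group $I$ fixes level $N$, and some $g\in I$ acts non-trivially on $T_w$.

Let $u$ have level $N$, and suppose that $\bar u$ is not postcritical for $\bar f$. Then $\bar f^{-n}(\bar u)$ has $d^n$ elements, so the surjection $f^{-n}(u)\to\bar f^{-n}(\bar u)$ is a bijection. Hence $I$ acts trivially on $T_u$. It remains to count the postcritical points in $\bar f^{-N}(\bar\alpha)$.

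Suppose that $\bar f^a(\kappa)$ and $\bar f^b(\kappa)$ both lie in this set, where $\kappa$ is a critical point of $\bar f$ and $a<b$. Then $\bar f^{\,b-a}(\bar\alpha)=\bar\alpha$, so $\bar\alpha$ is the reduction of a vertex of level $b-a$. This forces $b-a>N$. Therefore $\bar f^b(\kappa)=\bar f^{\,b-a-N}(\bar\alpha)$ is periodic.

So each of the at most $2d-2$ critical orbits contains at most one non-periodic point of $\bar f^{-N}(\bar\alpha)$. That set contains at most one periodic point. The total is at most $2d-1$. ∎

*Proof of Theorem A.* Given a vertex, choose a non-periodic child $\alpha'$ and replace $(K,\alpha)$ by $(K(\alpha'),\alpha')$. For the first assertion it now suffices to find one $\beta$ with $G_\beta$ micro-supported.

Let $X_m$ be the set of ends $x=(x_n)$ such that, for every $n\geq m$, the group $G_{x_m}$ has a non-trivial element supported in $T_{x_n}$. For fixed $n$ this condition depends only on $x_n$, so $X_m$ is closed. We claim that $\partial T=\bigcup_m X_m$.

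Fix an end $x$, and let $g_N$ be given by Lemma 2.1 for $w=x_N$. For each vertex $u\ne x_N$ of level $N$ such that $g_N$ is non-trivial on $T_u$, record the level of the last common ancestor of $u$ and $x_N$. This gives a list of at most $2d-2$ integers. Pass to a subsequence of $N$ along which the length of the list is constant and each entry is either constant or tends to infinity. Choose $m$ larger than all the constant entries.

Let $n\ge m$. For large $N$ in the subsequence, each of these vertices $u$ lies either outside $T_{x_m}$ or inside $T_{x_n}$. Hence the restriction of $g_N$ to $T_{x_m}$ is non-trivial and supported in $T_{x_n}$. So $x\in X_m$, which proves the claim.

By Baire's theorem, some $X_m$ contains $\partial T_\beta$ for a vertex $\beta$ of level at least $m$. Restricting the resulting elements to $T_\beta$ shows that $G_\beta$ is micro-supported. Hence $G$ is wild.

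Next we use Abért's theorem [Ab]: a permutation group on an infinite set satisfies no law if the pointwise stabilizer of each finite subset fixes no point outside that subset. Let $Y_n$ be the set of ends $x$ of $T_\beta$ that are moved by some element of $G_\beta$ supported in $T_{x_n}$. Each $Y_n$ is open, dense and invariant. So $Y=\bigcap_n Y_n$ is dense and invariant, and the action on $Y$ satisfies Abért's hypothesis. Thus $G_\beta$ satisfies no law. It is a quotient of a subgroup of $G$, so $G$ satisfies no law either.

Finally, return to the original tree. If $G_\beta$ is micro-supported, so is $G_w$ for every $w\in T_\beta$. The ends passing through such a vertex form a dense, open, $G$-invariant set. If $G$ has finitely many orbits on $\partial T$, these orbits are open, so this set is all of $\partial T$. Compactness gives the last assertion. ∎

## 3. Proof of Theorem B

### Special maps

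**Proposition 3.1.** *If $K\subset \mathbb C$ and $f$ is special, no non-trivial element of $G^{\rm ar}$ is the identity on a subtree $T_w$.*

*Proof.* Over $\mathbb C$ there are a group $\mathcal E$, equal to $\mathbb G_m$ or an elliptic curve, a finite cyclic group $Z$ of automorphisms of $\mathcal E$, and an affine map $\Lambda$ of $\mathcal E$ commuting with $Z$, such that $\Lambda$ induces $f$ on $\mathcal E/Z\cong\mathbb P^1$. For Lattès maps this is [Mi, Theorem 3.1]; in the other cases it is the definition. Let $\psi$ be the linear part of $\Lambda$, an isogeny of degree $d$.

Let $u$ be a point of $\mathcal E$ above $t$. The quotient map sends $\Lambda^{-n}(u)$ bijectively onto $f^{-n}(t)$. Over $\mathbb C(u)$, the Galois group acts on $\Lambda^{-n}(u)$ as the full group of translations by $\ker\psi^n$. Since $\mathbb C(u)/\mathbb C(t)$ is finite and Galois, we obtain an open normal subgroup
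$$\mathcal T\cong\varprojlim \Pi/\psi^n\Pi,\qquad \Pi=\pi_1(\mathcal E(\mathbb C)),$$
of $G^{\rm geo}$ that acts simply transitively on $\partial T$. By Fitting's lemma, its pro-$l$ part is a direct summand of $\Pi\otimes\mathbb Z_l$ for each prime $l$. So $\mathcal T$ is abelian and torsion-free.

Suppose $h\in\operatorname{Aut}(T)$ normalizes $\mathcal T$ and centralizes an open subgroup of it. By torsion-freeness, $h$ centralizes $\mathcal T$. A simply transitive abelian group is its own centralizer, so $h\in\mathcal T$.

In particular, $\mathcal T$ is exactly the set of elements of $G^{\rm geo}$ with open centralizer. Hence it is normal in $G^{\rm ar}$.

Now let $h\in G^{\rm ar}$ be the identity on $T_w$. If $\sigma\in\mathcal T$ fixes $w$, then $\sigma$ and $h\sigma h^{-1}$ lie in $\mathcal T$ and agree on $T_w$, so they are equal. Therefore $h\in\mathcal T$. Since $h$ fixes an end, $h=1$. ∎

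This proves the "if" direction of B(2). It also proves B(1). The pair $(f,\alpha)$ is defined over a finitely generated subfield of $K$, which embeds in $\mathbb C$, and $G$ is a subgroup of the corresponding $G^{\rm ar}$.

### The other PCF maps

Let $f$ be PCF and not special. Define the supernatural number
$$\nu(x)=\operatorname{lcm}\{\deg_y f^n: n\geq0,\ f^n(y)=x\}.$$
Then $\nu(x)\deg_xf$ divides $\nu(f(x))$. If equality held whenever $\nu(x)$ is finite, $f$ would be a self-covering of its orbifold. That happens only for special maps ([DH, §9], [Mi, §4]).

So there is a point $y$ with $\nu(y)$ finite and $\nu(y)\deg_yf\ne\nu(f(y))$. Choose $s\ge1$ such that $z=f^s(y)$ is periodic. Then
$$\nu(y)\deg_yf^s\ \text{ is a finite proper divisor of }\ \nu(z). \tag{1}$$
In particular $z\in P$. The next proof uses a tame specialization computation in the style of Beckmann [Be].

**Proposition 3.2.** *Let $F\supset K$ be a complete discretely valued field whose residue field is algebraically closed of characteristic $0$ or greater than $d$. Suppose that $f$ has good reduction, and that the points of $f^{-1}(P)$ are $F$-rational with distinct reductions. Suppose that $\alpha\equiv z$ modulo the maximal ideal but not modulo its square. Then the arboreal group over $F$ is wild.*

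*Proof.* The sets $Q_n=f^{-n}(P)$ increase with $n$ and contain $P$. We show by induction that reduction is injective on $Q_n$. The case $n=1$ is a hypothesis.

Let $n\geq2$ and suppose that $x\neq x'$ in $Q_n$ are congruent. By induction $f(x)=f(x')$, so $\bar x$ is a critical point of $\bar f$. As $\bar f$ is separable, $\bar x$ is the reduction of a critical point $\kappa$ of $f$. By induction again, $f(x)=f(\kappa)\in P$. Thus $x,x'\in Q_1$, a contradiction.

The group $\operatorname{Gal}(\overline F/F)$ preserves $Q_n$ and acts trivially on the residue field. Hence all points of $Q_n$ are $F$-rational.

A vertex $\beta$ of level $n$ is congruent to a unique $x\in f^{-n}(z)$. Put $e=\deg_xf^n$. Since $x$ is the only preimage of $z$ in its residue disc, in integral coordinates centred at $x$ and $z$ we have
$$f^n(X)=X^eU(X),\qquad U\in\mathcal O_F[[X]]^\times.$$
The coordinate of $\alpha$ is a uniformizer. By Weierstrass preparation, the coordinate of $\beta$ is a root of an Eisenstein polynomial of degree $e$.

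The integer $e$ is a product of integers at most $d$, so it is invertible in the residue field. The field $F$ has exactly one extension of each such degree. Apply this to all descendants of $\beta$, whose reductions cover those of all iterated preimages of $x$. We obtain
$$[F_\infty(\beta):F]=\nu(x)\deg_xf^n .$$

Now let $n$ be any multiple of the period of $z$. Take $\beta\equiv z$ at level $n$, and a descendant $w\equiv y$ at level $n+s$. With $e=\deg_zf^n$, the fields $F_\infty(\beta)$ and $F_\infty(w)$ have degrees $e\,\nu(z)$ and $e\,\nu(y)\deg_yf^s$. These differ by (1). ∎

Take $F$ to be the completion of $\mathbb C(t)$ at $z$, and $\alpha=t$. The proposition shows that $G^{\rm geo}$ is wild. For non-PCF maps this was proved in Section 2. Since $G^{\rm geo}\le G^{\rm ar}$, this completes B(2).

For B(3), consider the primes $\mathfrak p$ of $K$ that split completely in $K(f^{-1}(P))$, and for each fix an embedding of that field in $K_{\mathfrak p}$. After discarding finitely many of them, the hypotheses on $f$ in Proposition 3.2 hold over the completed maximal unramified extension of $K_{\mathfrak p}$. The hypothesis on $\alpha$ holds on $N\mathfrak p-1$ of the $N\mathfrak p(N\mathfrak p+1)$ classes in $\mathbb P^1(\mathcal O_K/\mathfrak p^2)$.

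For every non-zero ideal $\mathfrak a$, the points of $\mathbb P^1(K)$ ordered by height are equidistributed in $\mathbb P^1(\mathcal O_K/\mathfrak a)$ [Pe]. So the upper density of the stable base points is at most
$$\prod_{\mathfrak p}\Big(1-\frac{N\mathfrak p-1}{N\mathfrak p\,(N\mathfrak p+1)}\Big),$$
taken over any finite set of these primes. By Chebotarev's theorem $\sum 1/N\mathfrak p$ diverges, so this density is zero. ∎

## 4. A logarithmic derivative on $p$-adic numbers

For a PCF map and a given base point there may be no tame ramification at all. For Theorem C we therefore work at a prime dividing the degree. Our tool is an elementary logarithmic variant of the differentials studied by Fontaine [Fo].

Normalize $|p|=1/p$ on $\mathbb C_p$. Let $F_0$ be the completion of the maximal unramified extension of $\mathbb Q_p$, with ring of integers $W$. A *local field* now means a finite extension of $F_0$ in $\mathbb C_p$. All extensions of local fields are totally ramified. The symbol $O(r)$ denotes an element of absolute value at most $r$, with no implied constant.

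Let $F$ be a local field with normalized valuation $v_F$. Choose a uniformizer $\pi$, with Eisenstein polynomial $E\in W[X]$, so that $\mathcal O_F=W[[X]]/(E)$. Write $x\in F^\times$ as $A(\pi)$, where $A=X^{v_F(x)}U$ and $U\in W[[X]]^\times$. Put
$$\ell(x)=\frac{A'(\pi)}{A(\pi)E'(\pi)},\qquad \|x\|=\max(1,|\ell(x)|),\qquad \lambda_F=|\pi E'(\pi)|^{-1}.$$
Two choices of $A$ differ by a factor $1+EQ$ with $Q\in W[[X]]$. So $\ell(x)$ is well defined up to $O(1)$. Each identity involving $\ell$ is read in one local field containing all its terms.

**Lemma 4.1.**

(a) *We have $\ell(xy)=\ell(x)+\ell(y)+O(1)$. Hence $\|xy^{\pm1}\|\le\max(\|x\|,\|y\|)$, with equality if $\|x\|\ne\|y\|$. Also $\|x^n\|=\max(1,|n|\,\|x\|)$.*

(b) *If $z=\sum\pm x_i$, with $z$ and all $x_i$ non-zero, then*
$$z\ell(z)=\sum\pm x_i\ell(x_i)+O(\max|x_i|).$$
*Hence $|z|\,\|z\|\le\max|x_i|\,\|x_i\|$. Also $\|1+w\|=\max(1,|w|\,\|w\|)$ for $0<|w|<1$.*

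(c) *For $x\in F^\times$ we have $\|x\|\le\lambda_F$, with equality if $p\nmid v_F(x)$.*

(d) *The number $\|x\|$ does not depend on $F$ or $\pi$. In particular $\lambda_F\ge\lambda_{F_0}=p$.*

(e) *If $F'/F$ has different $\mathfrak D$, then $\lambda_{F'}/\lambda_F\le\min([F':F],\,|\mathfrak D|^{-1})$.*

*Proof.* Part (a) is immediate.

For (b), let $A,A_i$ represent $z,x_i$, and let $j=\min v_F(x_i)$. Then $A-\sum\pm A_i=EQ$ with $Q\in X^jW[[X]]$. Differentiate and evaluate at $\pi$.

Part (c) follows from
$$\ell(x)=\frac{v_F(x)+\pi U'(\pi)/U(\pi)}{\pi E'(\pi)}.$$

For (d), let $F'\supseteq F$ have uniformizer $\pi_1$ and Eisenstein polynomial $E_1$. Write $\pi=H(\pi_1)$ with $H\in X^{[F':F]}W[[X]]^\times$. Then $E\circ H=E_1Q$, and comparing constant terms shows that $Q$ is a unit. Thus $E'(\pi)H'(\pi_1)=E_1'(\pi_1)Q(\pi_1)$. Representing $x$ by $A\circ H$ multiplies $\ell(x)$ by the unit $Q(\pi_1)$.

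For (e), note that $E'(\pi)$ generates the different of $F/F_0$. So $\lambda_{F'}/\lambda_F=|\pi/\pi_1|\,|\mathfrak D|^{-1}\le |\mathfrak D|^{-1}$. With $e=[F':F]$, we have $v_{F'}(\mathfrak D)\le e-1+v_{F'}(e)$ by [Se, III §6]. Hence the ratio is at most $|e|^{-1}\le e$. ∎

Put $\tau=p^{-p/(p-1)}$. We need two standard facts about $p$-th powers, and a theorem of Tate.

**(K1)** *If $(1+w')^p=1+w$ and $\tau<|w|<1$, then $|w'|=|w|^{1/p}$.* This follows from $w=w'^p+O(|pw'|)$.

**(K2)** *Suppose that $\mu_p\subset F$, that $u\in F^\times$ is not a $p$-th power, and that $p\mid v_F(u)$. Then $u=y^p(1+w)$ with $y,w\in F$, $\tau<|w|<1$ and $p\nmid v_F(w)$.*

Indeed, the residue field is algebraically closed. So we can arrange $|w|<1$, and every $1+w$ with $|w|\le\tau$ is a $p$-th power. Choose $|w|$ minimal. If $p\mid v_F(w)$, there is $b\in F$ with $|w-b^p|<|w|$, and dividing by $(1+b)^p$ decreases $|w|$.

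**(T)** [Ta, §3.2, Proposition 9 and its proof] *If $F$ is a local field and $y$ is algebraic over $F$, the absolute value of the different of $F(\mu_{p^j},y)/F(\mu_{p^j})$ tends to $1$ as $j\to\infty$.*

## 5. Proof of Theorem C

Let $q$ be a power of the prime $p$. The polynomial $f=x^q+c$ is special exactly when $c=0$ or $(q,c)=(2,-2)$. Indeed, Lattès maps are not polynomials, and a Chebyshev polynomial of degree $q$ has $q-1$ distinct finite critical points. By Theorems A, B(1) and B(2), it remains to prove the last assertion of Theorem C.

So let $f$ be PCF and not special. Then $c$ is a non-zero algebraic integer, being a root of a monic polynomial $f^a(0)-f^b(0)\in\mathbb Z[c]$. After passing to a descendant and enlarging $K$, we may assume that $\alpha$ is not periodic and that $\mu_{2q}\subset K$. It suffices to find one vertex $\beta$ with $G_\beta\supseteq G^{\rm geo}$.

Fix an embedding $\overline K\subset\mathbb C_p$. Let $v$ be the valuation with $v(p)=1$, and put $P_0=P\setminus\{\infty\}\subset K$.

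### 5.1. Local dynamics

For $|x|,|y|\le1$ we have
$$|f(x)-f(y)|\le\max(|x-y|^q,\ |x-y|/p). \tag{2}$$
The reduction of $f$ permutes every finite field containing $\bar c$. Let $a\in\overline K$ with $|a|\le1$. Then some iterate of $f$ maps the residue class of $a$ in $\mathbb Q_p(a,c)$ to itself, and by (2) it is a contraction there. So there is a periodic point $\gamma(a)$ with $|a-\gamma(a)|<1$.

By (2), distinct periodic points are not congruent. Hence $\gamma(a)$ is unique and $\gamma(f(a))=f(\gamma(a))$. If $a$ is preperiodic, $\gamma(a)$ lies in its forward orbit.

**Lemma 5.1.** *For each $a\in\mathbb C_p$ with $|a|\le1$ there is a constant $C$ such that $-Cq^{-n}\le v(\beta-a)\le Cq^{-n}$ for all large $n$ and all vertices $\beta$ of level $n$.*

*Proof.* If $|\alpha|>1$, then $v(\beta-a)=v(\beta)=q^{-n}v(\alpha)$.

Otherwise all vertices are integral. Along any path $(\beta_n)$, put $s_n=v(\beta_n-\gamma(\beta_n))\in(0,\infty)$. By (2), $s_{n+1}\le\max(s_n/q,\ s_n-1)$. So $s_n\le Cq^{-n}$, with $C$ independent of the path.

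The points $\gamma(\beta_n)$ lie on the cycle of $\gamma(\alpha)$. For large $n$, therefore, $v(a-\gamma(\beta_n))$ is either $0$ or larger than $s_n$. Thus $v(\beta_n-a)\in\{0,s_n\}$. ∎

Let $|\cdot|_{\rm G}$ denote the Gauss norm on $\mathbb C_p(x)$. Factoring into linear factors, we deduce that along any path
$$|R(\beta_n)|\to|R|_{\rm G}\qquad\text{for every }R\in\mathbb C_p(x). \tag{3}$$

**Lemma 5.2.** *The numbers $|a-\gamma(a)|$, for non-periodic $a\in P_0$, are distinct and larger than $\tau$.*

*Proof.* Put $a_i=f^i(0)$ and $s_i=v(a_i-\gamma(a_i))$. Suppose the non-periodic points of $P_0$ are $a_1,\dots,a_j$, with $j\ge1$. By (2), $s_1<\dots<s_j$.

Since $f(a_j)=f(\gamma(a_j))$, we have $a_j=\xi\,\gamma(a_j)$ with $\xi^q=1$ and $\xi\neq1$. Hence
$$s_j\le \frac1{p-1}+s,\qquad\text{where } s=v(\gamma(a_j))<\infty.$$

Suppose $s_j\ge p/(p-1)$. Then $s\ge1$, so $\gamma(a_j)=\gamma(0)$. Consequently $s_1=v(f(0)-f(\gamma(0)))=qs$, and
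$$qs=s_1\le s_j\le s+\frac1{p-1}.$$
This forces $q=2$, $s=1$ and $j=1$. Then $-c=\gamma(a_1)=\gamma(0)$ is a fixed point. So $c^2+2c=0$, which is excluded. ∎

### 5.2. A path of maximal growth

Fix $\rho>1$ with $\rho^{q+1}<p^{1/q}$, and put $\theta=\rho^qp^{-1/q}$. Then
$$1/p<\theta<\rho\theta<1.$$
By Lemma 5.1 there is $n_0\ge1$ such that $\rho^{-1}\le|\beta|\le\rho$ on the set $V$ of vertices of level at least $n_0$.

**Lemma 5.3.** *The function $\|\beta\|$ is unbounded on $V$.*

*Proof.* Suppose it is bounded. Let $\zeta$ be a primitive $q$-th root of unity and put $\varpi=\zeta-1$. This is a uniformizer of $F_0(\zeta)$, so $|\varpi|\ge1/p$ and $\|\varpi\|\ge p$. Put
$$B=\max\Big(\|\varpi\|,\ \sup_{\beta\in V}\|\beta\|\Big),$$
so that $\theta B>1$. Let $\mathcal X$ be the set of differences $x=\beta'-\beta$ with $\beta,\beta'\in V$ and $|x|\ge1/(p\rho)$. By Lemma 4.1(b), $B'=\sup_{x\in\mathcal X}\|x\|$ is finite.

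We first show that $B'\le\theta B$. Let $x=\beta'-\beta\in\mathcal X$, and fix a child $\beta_1'$ of $\beta'$. Then $x=\prod(\beta_1'-\beta_1)$, where $\beta_1$ runs over the children of $\beta$. Some factor $x_1=\beta_1'-\beta_1$ satisfies $|x_1|\ge(p\rho)^{-1/q}$, and so lies in $\mathcal X$. With $y=\beta_1/x_1$,
$$x=(x_1+\beta_1)^q-\beta_1^q=x_1^q\Big(1+\sum_{j=1}^{q-1}\binom qj y^j\Big).$$
Each term of the sum satisfies
$$\Big|\binom qjy^j\Big|\le p^{-1}\big(\rho(p\rho)^{1/q}\big)^{q-1}\le\theta,\qquad \Big\|\binom qjy^j\Big\|\le\max(p,\|y\|)\le\max(B,B').$$
Lemma 4.1(a),(b) now give
$$\|x\|\le\max\big(1,\ B'/q,\ \theta\max(B,B')\big)=\theta\max(B,B').$$
Taking the supremum yields $B'\le\theta B$.

For $\beta\in V$, the point $\zeta\beta$ is a sibling of $\beta$, so $\varpi\beta\in\mathcal X$. Therefore
$$\ell(\beta)=-\ell(\varpi)+O(\theta B). \tag{4}$$
In particular $B\le\max(\|\varpi\|,\theta B)$, so $B=\|\varpi\|=|\ell(\varpi)|$.

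For $x\in\mathcal X$, equation (4) and Lemma 4.1(b) give
$$x\ell(x)=-x\ell(\varpi)+O(\rho\theta B).$$
The left side is itself $O(\rho\theta B)$. Hence $|x|\le\rho\theta<1$ for every $x\in\mathcal X$.

This is false. If $|\alpha|>1$, vertices of different levels are at distance greater than $1$. If $|\alpha|\le1$, Lemma 5.1 with $a\in V$ gives differences whose absolute values tend to $1$. ∎

Choose $m\ge n_0$ and a path $\alpha=\beta_0,\beta_1,\dots$ with $\|\beta_m\|>\rho^{q+1}\|c\|$. This path is fixed from now on. Put $u_n=\beta_n-c=\beta_{n+1}^q$.

Suppose $n\ge m$ and $\|\beta_n\|>\rho^{q+1}\|c\|$. In the identity
$$u_n\ell(u_n)=\beta_n\ell(\beta_n)-c\ell(c)+O(\rho),$$
the first term on the right has absolute value greater than $\rho^q\|c\|$, so it dominates. Hence
$$\|u_n\|=|\beta_n|\,|\beta_{n+1}|^{-q}\,\|\beta_n\|>1,\qquad \|\beta_{n+1}\|=q\|u_n\|>\|\beta_n\|.$$
By induction these formulas hold for all $n\ge m$. By Lemma 5.1, the product $\prod_{n\geq m}|\beta_n|\,|\beta_{n+1}|^{-q}$ converges to a positive number. So for some $\varepsilon>0$,
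$$\|\beta_n\|\ge\varepsilon q^n\ \text{ for all }n\ge m,\qquad \|u_n\|/\|\beta_n\|\to1. \tag{5}$$

### 5.3. Independence modulo $p$-th powers

In this subsection $F$ is any local field containing $K$. For $n\ge1$ put $F_n=F(\beta_n)$ and $\lambda_n=\lambda_{F_n}$.

**Lemma 5.4.** *We have $\|\beta_n\|/\lambda_n\to1$.*

*Proof.* By Lemma 4.1(e), $\lambda_n/q^n$ is non-increasing. By (5) it is at least $\varepsilon$. So $\lambda_n\to\infty$ and $\lambda_{n+1}/\lambda_n\to q$.

Let $F_n'=F_n(u_n^{1/p})\subset F_{n+1}$. Since $[F_n':F_n]\le p$ and $[F_{n+1}:F_n']\le q/p$, Lemma 4.1(e) gives
$$\lambda_{F_n'}/\lambda_n\to p. \tag{6}$$
In particular, $u_n$ is not a $p$-th power in $F_n$ for large $n$. By (5), it suffices to show that $\|u_n\|/\lambda_n\to1$.

If $p\nmid v_{F_n}(u_n)$, this ratio equals $1$. For the other large $n$, write $u_n=y^p(1+w)$ as in (K2), and $1+w=(1+w')^p$ with $w'\in F_n'$. By (K1), $v_{F_n'}(w')=v_{F_n}(w)$ is prime to $p$. Once $\tau\lambda_n>1$, Lemma 4.1 gives
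$$|w|\lambda_n=\|1+w\|=p^{-1}\|1+w'\|=p^{-1}|w|^{1/p}\lambda_{F_n'}.$$
By (6), $|w|\to1$ along these $n$. Since $\|y^p\|\le\lambda_n/p$, we eventually have $\|u_n\|=|w|\lambda_n$. ∎

Let $\mathcal G$ be the finite set of polynomials $g=\prod_{a\in P_0}(x-a)^{e_a}$ with $0\le e_a<p$ and $g\neq1$.

**Proposition 5.5.** *If $g\in\mathcal G$, then $g(\beta_n)$ is not a $p$-th power in $F_n$ for all large $n$.*

*Proof.* For $a\in P_0$, Lemmas 4.1(b) and 5.1 show that
$$\ell(\beta_n-a)-\frac{\beta_n\ell(\beta_n)}{\beta_n-a}$$
stays bounded as $n\to\infty$. Let $h$ be any product of integer powers of the polynomials $x-a$, $a\in P_0$. By (3) and Lemma 5.4,
$$\|h(\beta_n)\|/\lambda_n\to|h'/h|_{\rm G}. \tag{7}$$
For each periodic $\gamma\in P_0$ put $m_\gamma=\sum_{\gamma(a)=\gamma}e_a$.

*Case 1: some $m_\gamma$ is prime to $p$.* The function $g'/g$ reduces to $\sum m_\gamma/(x-\bar\gamma)\ne0$. So $\|g(\beta_n)\|/\lambda_n\to1$ by (7). But every $y\in F_n^\times$ satisfies $\|y^p\|\le\lambda_n/p$.

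*Case 2: every $m_\gamma$ is divisible by $p$.* Then $g$ differs by a $p$-th power in $K(x)$ from
$$h=\prod_{a\in P_0}\Big(\frac{x-a}{x-\gamma(a)}\Big)^{e_a}.$$
Some non-periodic $a$ has $e_a\neq0$, since otherwise we would be in Case 1. Let $\eta$ be the largest value of $|a-\gamma(a)|$ with $e_a\ne0$. By Lemma 5.2, it is attained exactly once and $\tau<\eta<1$. Hence
$$|h-1|_{\rm G}=|h'/h|_{\rm G}=\eta .$$

Suppose that $h(\beta_n)=(1+w_n)^p$ with $w_n\in F_n$, for infinitely many $n$. By (3) and (K1), $|w_n|\to\eta^{1/p}$. By Lemma 4.1,
$$\|h(\beta_n)\|\le\max(1,\ p^{-1}|w_n|\lambda_n).$$
Now (7) gives $\eta\le p^{-1}\eta^{1/p}$, that is, $\eta\le\tau$. This is a contradiction. ∎

### 5.4. Roots of unity

Put $L=\bigcup_nK(\beta_n)$ and $M=K(\mu_{p^\infty})$. Since $\mu_{2q}\subset K$, we have $\operatorname{Gal}(M/K)\cong\mathbb Z_p$.

We use the following result of Ferraguti, Ostafe and Zannier [FOZ, §3], which also follows from the main theorem of [FP].

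**(C)** *Let $f$ be a non-special polynomial of degree at least $2$ over a number field $k$. Then only finitely many iterated preimages of a given point of $k$ lie in the maximal cyclotomic extension of $k$.*

**Lemma 5.6.** *The extension $(L\cap M)/K$ is finite.*

*Proof.* Otherwise $M\subset L$. For a number field $k$ with $K\subset k\subset L$, put
$$r(k)=\lambda_{kF_0}/[k:K].$$
By Lemma 4.1(e), $r$ does not increase when $k$ is enlarged. By (5), $r(K(\beta_n))\ge\varepsilon$ for $n\geq m$. Hence $\varepsilon\le r(k)\le r(K)$ for all such $k$.

Fix $n$ and let $k_j=K(\mu_{p^j})$. By (T) and Lemma 4.1(e), as $j\to\infty$,
$$\varepsilon\le r(k_j(\beta_n))\le\frac{(1+o(1))\,r(k_j)}{[k_j(\beta_n):k_j]}\le\frac{(1+o(1))\,r(K)}{[M(\beta_n):M]}.$$
So $[M(\beta_n):M]\le r(K)/\varepsilon$ for every $n$, and $L=M(\beta_N)$ for some $N$. The infinitely many distinct points $\beta_n$ then lie in the maximal cyclotomic extension of $K(\beta_N)$. This contradicts (C). ∎

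### 5.5. End of the proof

Let $K'$ be the extension of degree $p$ of $L\cap M$ inside $M$. For large $n$ we have $K(\beta_n)\cap M=L\cap M$. Then $K'(\beta_n)$ is the only extension of degree $p$ of $K(\beta_n)$ inside $M(\beta_n)$. So an element of $K(\beta_n)$ that is a $p$-th power in $M(\beta_n)$ is already a $p$-th power in $K'(\beta_n)$.

Apply Proposition 5.5 with $F=K'F_0$. For some large $n$, writing $\beta=\beta_n$ and $M'=M(\beta)$, we obtain
$$g(\beta)\notin (M'^\times)^p\qquad\text{for every }g\in\mathcal G. \tag{8}$$

We finish with a Frattini argument, as in [BGJT]. Let $\mathcal M$ be the field generated over $M'(t)$ by all iterated preimages of $t$. Since $f^j$ is monic and $\mu_{q^j}\subset M'$, all roots of $f^j(x)=t$ lie in $M'((t^{-1/q^j}))$. So $M'$ is algebraically closed in $\mathcal M$, and
$$\operatorname{Gal}(\mathcal M/M'(t))=G^{\rm geo}.$$
This is a pro-$p$ group, because $\mathcal M$ is obtained by repeatedly extracting $q$-th roots.

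Let $D$ be a decomposition group at $t=\beta$, and suppose $D\neq G^{\rm geo}$. Then $D$ lies in an open normal subgroup of index $p$. The fixed field of that subgroup is unramified outside $P$ and is not a constant extension. By Kummer theory it equals $M'(t,(b\,g(t))^{1/p})$ for some $b\in M'^\times$ and $g\in\mathcal G$.

Comparing leading coefficients in the Laurent series above shows that $b$ is a $p$-th power in $M'$. The place $t=\beta$ splits in this field, so $g(\beta)$ is a $p$-th power in $M'$. This contradicts (8).

Thus $D=G^{\rm geo}$. Reduction at $t=\beta$ identifies $D$ with the arboreal group of $\beta$ over $M'$, which is a subgroup of $G_\beta$. So $G_\beta\supseteq G^{\rm geo}$. By Theorem B(2), $G_\beta$ is wild, and hence so is $G$. ∎
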